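\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\dP}{d_{\mathcal{P}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}

\title{Spacious knots at the logarithmic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed orientable 3-manifold, and in particular the 3-sphere, contains hyperbolic knots of arbitrarily large volume whose $R$-thin part has volume at most $CRe^{3R}$, where $C$ depends only on the manifold. As a result, there are knot complements of volume $V\to\infty$ in which all but a vanishing proportion of the points have injectivity radius at least $(\frac13-o(1))\log V$. This is the best possible order of growth. In the same knot complements a typical geodesic minimizes distance for time $(\frac12-o(1))\log V$, and here the constant is best possible as well. These results strengthen the theorem of Kent and Purcell that knot complements can Benjamini--Schramm converge to hyperbolic space.
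\end{abstract}

\maketitle

\section{Introduction}

For a point $x$ in a hyperbolic 3-manifold $M$, let $\inj_x(M)$ be half the length of the shortest essential loop based at $x$. The points with $\inj_x(M)\geq R$ form the \emph{$R$-thick part} $M^{\geq R}$, and the others form the \emph{$R$-thin part} $M^{<R}$.

The complement of a hyperbolic knot in $\SSS^3$ is always thin somewhere. It has a cusp, and it has a closed geodesic of length less than $7.36$ \cite{AdamsReid}. Even so, Purcell and Souto \cite{PurcellSouto} found knot complements containing arbitrarily large embedded balls. Brock and Dunfield \cite{BD} constructed integer homology spheres that are $R$-thick on nearly all of their volume, and asked whether knots can behave in the same way. Kent and Purcell \cite{KP} proved that they can: for all $R,\epsilon>0$, some hyperbolic knot complement $M$ satisfies $\vol(M^{<R})<\epsilon\vol(M)$. In other words, knot complements can \emph{Benjamini--Schramm converge} to $\HH^3$.

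That theorem comes with no rate. Its proof selects a surface using residual finiteness, and then applies existence and limit theorems on that surface, so it does not bound the volume of the knot in terms of $R$ and $\epsilon$. Much more is known when the topology is unrestricted. Congruence covers of a closed arithmetic 3-manifold have injectivity radius at least $\frac13\log\vol-O(1)$, by work of Katz, Schaps, and Vishne \cite{KSV}, and rates of Benjamini--Schramm convergence for congruence covers in general are given in \cite{Seven}.

In this paper, we show that knots attain the same rate as these covers.

\begin{theorem}\label{Thm:Thin}
Let $Y$ be a closed, connected, orientable 3-manifold. There is a constant $C$ such that, for every $R\geq1$ and every $V\geq CRe^{3R}$, there is a knot $K\subset Y$ whose complement $M=Y-K$ is hyperbolic and satisfies
\[
V\leq\vol(M)\leq CV \qquad\text{and}\qquad \vol(M^{<R})\leq CRe^{3R}.
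\]
\end{theorem}

The exponential growth in $R$ cannot be avoided. A ball of radius $r$ in $\HH^3$ has volume $\pi(\sinh2r-2r)$. If $M$ has a cusp and $M^{\geq R}$ is nonempty, then $M$ contains an embedded ball of radius $R$. It also contains a point of injectivity radius exactly $R/2$, and the open ball of radius $R/2$ about that point is embedded and $R$-thin. For $R\geq1$ and $0<\epsilon<1$, let $V(R,\epsilon)$ be the least volume of a hyperbolic knot complement in $Y$ with $\vol(M^{<R})<\epsilon\vol(M)$. These observations and Theorem~\ref{Thm:Thin} give, for a suitable $C$,
\[
C^{-1}\max\{e^{2R},\,e^R/\epsilon\}\ \leq\ V(R,\epsilon)\ \leq\ CRe^{3R}/\epsilon .
\]
Thus $V(R,\epsilon)$ has order exactly $1/\epsilon$ when $R$ is fixed, and $\log V(R,\epsilon)$ has order exactly $R+\log(1/\epsilon)$ when this is large.

Equivalently, no point in a manifold of volume $V$ has injectivity radius above $\frac12\log V+O(1)$. Our knots reach this bound in almost every direction. The \emph{cut distance} of a unit tangent vector is the supremum of the times for which its geodesic minimizes distance, so $\inj_x(M)$ is the least cut distance of a unit vector at $x$.

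\begin{theorem}\label{Thm:Sharp}
Let $Y$ be as above. There are hyperbolic knot complements $M_k$ in $Y$ with volumes $V_k\to\infty$, and subsets $A_k\subset M_k$ with $\vol(A_k)/V_k\to1$, such that the following hold.
\begin{enumerate}
\item Every $x\in A_k$ satisfies $\inj_x(M_k)\geq\frac13\log V_k-\log\log V_k$.
\item For each $\epsilon>0$, the proportion of unit vectors at $x$ with cut distance between $(\frac12-\epsilon)\log V_k$ and $(\frac12+\epsilon)\log V_k$ tends to $1$, uniformly for $x\in A_k$.
\end{enumerate}
\end{theorem}

The constant $\frac12$ in (2) is optimal among all hyperbolic 3-manifolds. We do not determine the optimal constant in (1), which lies between $\frac13$ and $\frac12$. The value $\frac13$ enters only through the choice of a tower of double covers of a fibered manifold, and Proposition~\ref{Prop:Transfer} converts any such tower of regular covers into knots. We also obtain no lower bound on the length of the shortest closed geodesic.

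The proofs follow the plan of \cite{BD} and \cite{KP}. Two mirror image copies of a long piece of a fibered manifold are placed along a Heegaard surface, and auxiliary cusps are filled in cancelling pairs. The link we use, with one curve in the middle, is modelled on the one in \cite{BD}. Brock and Dunfield also point out that congruence covers have fibers of genus $O(e^{3R})$ \cite[Remark~2.3]{BD}. The new point is to control everything else in terms of that genus. We take limits only on one fixed surface, and then lift to a cover of degree $d$. By climbing to this cover through double covers, we close up the ends using volume $O(d\log d)$, without deforming the metric in the middle.

\subsection{Organization and proof outline}

Section~\ref{Sec:Tori} provides the covers, and counts their short loops. Section~\ref{Sec:Topology} describes a class of links in $Y$ whose complements are limits of knot complements in $Y$. In Section~\ref{Sec:Blocks} we embed a cover of a product manifold in the complement of such a link, with little volume left over. Section~\ref{Sec:Products} shows that a long product has no more short loops than the fibered manifold it imitates, away from a small set at its ends. We assemble the knots and prove both theorems in Section~\ref{Sec:Knots}. The letters $c$ and $C$, without subscripts, denote constants that may change from one statement to the next.

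\section{Thick mapping tori}\label{Sec:Tori}

Let $o\in\HH^3$ be the point fixed by $\operatorname{SU}(2)$, and write $|u|=\dist(o,uo)$ for an isometry $u$. For a discrete group $G$ of isometries, put
\[
N_G(r)=\#\{\gamma\in G \mid \gamma\neq1,\ |\gamma|\leq r\}.
\]
We call a torsion-free cocompact lattice $\Gamma<\PSL(2,\CC)$ \emph{fibered} if $\HH^3/\Gamma$ is the mapping torus of a homeomorphism $f$ of a closed connected surface $\Sigma_0$. Then $f$ is pseudo-Anosov and $\Gamma=\Pi\rtimes\langle t\rangle$, where $\Pi=\pi_1(\Sigma_0)$ and $f$ induces the automorphism $\gamma\mapsto t\gamma t^{-1}$.

This section supplies the following groups.

\begin{proposition}\label{Prop:Covers}
There is a fibered lattice $\Gamma$, and for each power of two $q\geq4$ a subgroup $G_q<\Pi$ that is normal in $\Gamma$, with these properties.
\begin{enumerate}
\item The index $d_q=[\Pi:G_q]$ is a power of two, $d_q\leq q^6$, and $d_q\to\infty$.
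\item $N_{G_q}(r)=0$ for $r<4\log q-2$.
\item For each $\eta>0$ there is a constant $C_\eta$ with $N_{G_q}(r)\leq C_\eta\,q^{-6}e^{(2+\eta)r}$ for all $q$ and $r$.
\end{enumerate}
\end{proposition}

Item (2) is the trace estimate of \cite{BuserSarnak,KSV}, and item (3) is the lattice point count of Sarnak and Xue \cite{SarnakXue}. We give the arguments for one explicit algebra.

Consider the quaternion algebra over $\QQ(i)$ with generators $\mathbf a,\mathbf b$ satisfying $\mathbf a^2=2$, $\mathbf b^2=5$, and $\mathbf{ab}=-\mathbf{ba}$. It is a division algebra, because $5$ has valuation one at the prime $2+i$ and $2$ is not a square in the residue field $\mathbb F_5$. Let $\calO$ be the order of elements $x_0+x_1\mathbf a+x_2\mathbf b+x_3\mathbf{ab}$ with all $x_j\in\ZZ[i]$. Those of reduced norm one, that is, with
\begin{equation}\label{Eq:Norm}
x_0^2-2x_1^2-5x_2^2+10x_3^2=1,
\end{equation}
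form a cocompact lattice $\Lambda<\SL(2,\CC)$ \cite[Chapter~8]{MR}, in which the trace is $2x_0$. Let $\Lambda(q)$ be the normal subgroup of elements congruent to $1$ modulo $q\calO$.

\begin{lemma}\label{Lem:Congruence}
Let $q\geq4$ be a power of two. For every $\gamma\neq1$ in $\Lambda(q)$, the number $x_0-1$ is a nonzero multiple of $q^2/2$ in $\ZZ[i]$. The index $[\Lambda(q):\Lambda(2q)]$ divides $64$.
\end{lemma}

\begin{proof}
Write $x_0=1+qy$. Reducing \eqref{Eq:Norm} modulo $q^2$ shows that $q$ divides $2y$. If $x_0=1$, then $\gamma-1$ has reduced norm zero, and so $\gamma=1$.

The map $\gamma\mapsto(\gamma-1)/q$ is a homomorphism $\Lambda(q)\to\calO/2\calO$ with kernel $\Lambda(2q)$. The first coordinate of the image vanishes because $2$ divides $y$. Each of the other three coordinates takes at most four values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Covers}]
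A nontrivial element of $\Lambda(q)$ has trace of modulus at least $q^2-2$. It is therefore loxodromic, and its translation length $\ell$ satisfies $e^{\ell/2}+1\geq q^2-2$. Hence $\ell\geq4\log q-2$. In particular, $\Lambda(4)$ is torsion-free and embeds in $\PSL(2,\CC)$. By Agol's virtual fibering theorem \cite{AgolVHC}, it has a fibered subgroup $\Gamma$ of finite index. Set $G_q=\Pi\cap\Lambda(q)$. We have just proved (2). By Lemma~\ref{Lem:Congruence}, $d_q$ divides $(q/4)^6$. The groups $G_q$ are nested with trivial intersection, so $d_q\to\infty$. This gives (1).

For (3), let $\gamma\in\Lambda(q)$ be nontrivial with $|\gamma|\leq r$. The squared moduli of its matrix entries sum to $2\cosh|\gamma|$, so all $|x_j|\leq T$, where $T=Ce^{r/2}$. Lemma~\ref{Lem:Congruence} forces $T\geq q^2/2-1\geq q$ and leaves $O(T^2/q^4)$ choices for $x_0$. There are $O(T^2/q^2)$ choices for $x_3$. Once these are made, \eqref{Eq:Norm} prescribes the norm to $\QQ(i)$ of the algebraic integer
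\[
z=2x_1+\sqrt{-10}\,x_2\in\QQ(i,\sqrt{-10}).
\]
If this norm is zero, then $z=0$. Otherwise the divisor bound leaves $O_\eta(T^\eta)$ choices for the ideal $(z)$. The unit group of this quartic field has rank one, so each such ideal has $O(\log T)$ generators whose conjugates are all $O(T)$. The total is $O_\eta(T^{4+2\eta}q^{-6})$.
\end{proof}

\section{The topological construction}\label{Sec:Topology}

A \emph{level link} in the product of a surface with an interval is a finite disjoint union of essential simple closed curves, each lying in a single level. Given a Heegaard splitting of $Y$, thicken the Heegaard surface $\Sigma$ and write
\[
Y=H_1\cup(\Sigma\times[-1,1])\cup H_2 .
\]
We call a link in $Y$ \emph{symmetric} if it is a level link in $\Sigma\times[-1,1]$, is invariant under the reflection $(x,s)\mapsto(x,-s)$, and has exactly one component at level $0$.

For a point $x$ of a hyperbolic manifold $M$, let $\nu_M(x,r)$ be the number of nontrivial elements of $\pi_1(M,x)$ represented by loops of length at most $r$.

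\begin{lemma}\label{Lem:Fill}
Let $L\subset Y$ be a symmetric link whose complement $X$ is hyperbolic of finite volume. Let $A\subset X$ be compact, and let $R\geq1$. Then there is a hyperbolic knot complement $M=Y-K$ and an embedding $\phi\colon A\to M$ such that
\[
|\vol(M)-\vol(X)|\leq1,\qquad \vol(M-\phi(A))\leq\vol(X-A)+1,
\]
and $\nu_M(\phi(x),r)\leq\nu_X(x,r+1)$ for all $x\in A$ and $r\leq2R$.
\end{lemma}

\begin{proof}
Frame each component of $L$ by its level surface. Perform $1/k$ surgery on the components below level $0$, and $-1/k$ surgery on those above. This amounts to cutting along the levels that contain these components and regluing by powers of Dehn twists. If $T_1,\dots,T_m$ are the multitwists about the curves in the negative levels, listed from the bottom, then the composite of the regluing maps is
\[
T_1^{-k}\cdots T_m^{-k}\,T_m^{k}\cdots T_1^{k}=\mathrm{id}.
\]
So the surgered manifold is again $Y$. The middle component of $L$ becomes a knot in $Y$, whose complement $M_k$ is a Dehn filling of all but one cusp of $X$.

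By Thurston's Dehn filling theorem \cite{Thurston}, \cite[Chapter~E]{BP}, $M_k$ is hyperbolic for large $k$, and it converges to $X$ geometrically and in volume. Let $X_0$ be a compact core of $X$, obtained by removing cusp neighborhoods, that contains the $(R+1)$-neighborhood of $A$. There are embeddings $\phi_k\colon X_0\to M_k$ with bilipschitz constants tending to $1$. This gives the volume estimates for large $k$. Also, for large $k$, a loop of length at most $r\leq2R$ at $\phi_k(x)$ stays in $\phi_k(X_0)$, and pulls back to a loop of length at most $r+1$. Loops that are homotopic in $X$ are homotopic in $X_0$, so distinct nontrivial classes in $M_k$ pull back to distinct nontrivial classes in $X$.
\end{proof}

\section{Geometric blocks}\label{Sec:Blocks}

Let $S$ be a compact orientable surface with $\chi(S)<0$, other than a pair of pants. Its pants decompositions have $\xi=\xi(S)$ curves. An \emph{elementary move} replaces one of these by a curve that is disjoint from the others and meets the old curve minimally, either once in a one-holed torus or twice in a four-holed sphere. Let $\dP(P,Q)$ be the least number of moves taking $P$ to $Q$.

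If $P$ and $Q$ share no curve, then Thurston's hyperbolization theorem \cite{Morgan} gives
\[
M(P,Q)=(\operatorname{int}S\times[0,1])-(P\times\{0\}\cup Q\times\{1\})
\]
a complete hyperbolic metric of finite volume with totally geodesic boundary.

More generally, for a closed surface $\Sigma$, a \emph{block from $P$ to $Q$} is the complement in $\Sigma\times[0,1]$ of a level link that meets the two ends in the pants decompositions $P$ and $Q$, equipped with a metric of the same kind. Its boundary consists of 3-punctured spheres, which have a unique hyperbolic structure. So a block from $P$ to $Q$ and a block from $Q$ to $Q'$ glue isometrically to form a block from $P$ to $Q'$. The glued metric is complete, since horospherical annuli of equal circumference match up at each cusp.

Our aim in this section is the following.

\begin{proposition}\label{Prop:Embed}
Fix $Y$ and a closed surface $\Sigma_0$ of genus at least two. There is a constant $c$ with the following property. Let $P$ and $P'$ be pants decompositions of $\Sigma_0$ sharing no curve, and let $G$ be a normal subgroup of $\pi_1(\Sigma_0)$ whose index $d\geq c$ is a power of two. Then there is a symmetric link $L\subset Y$ such that $X=Y-L$ is hyperbolic and contains two disjoint isometric copies of the cover of $M(P,P')$ corresponding to $G$. The rest of $X$ has volume at most $cd\log d$.
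\end{proposition}

We need four lemmas. The first is an estimate of Agol \cite{AgolSmall}, making explicit a bound of Brock \cite{Brock}. Let $v_8$ be the volume of the regular ideal octahedron.

\begin{lemma}\label{Lem:Volume}
If $P$ and $Q$ share no curve, then $\vol M(P,Q)\leq2v_8\,\dP(P,Q)$.
\end{lemma}

\begin{proof}
To each elementary move, Agol \cite[Lemma~2.3]{AgolSmall} associates a manifold bounded by totally geodesic 3-punctured spheres and made of one or two regular ideal octahedra. Stack these along a shortest path from $P$ to $Q$. Every curve of $P$ is eventually replaced, so the result is the complement of a level link in $M(P,Q)$. Double both manifolds along their boundaries, and recall that Dehn filling decreases volume \cite[Theorem~6.5.6]{Thurston}.
\end{proof}

\begin{lemma}\label{Lem:Moves}
Let $P$ be a pants decomposition of $S$.
\begin{enumerate}
\item Given a finite set of curves, there is a homeomorphism $\varphi$ of $S$, acting trivially on $H_1(S;\ZZ/2)$, such that $\varphi(P)$ contains none of them and $\dP(P,\varphi(P))\leq2\xi$.
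\item If $S$ is closed and $\alpha\in H^1(S;\ZZ/2)$, there is a pants decomposition $Q$, sharing no curve with $P$, such that $\alpha$ vanishes on each curve of $Q$ and $\dP(P,Q)\leq3\xi$.
\item If $S$ is closed of genus $g$ and $Q$ is any pants decomposition, there is a homeomorphism $\varphi$ such that $\varphi(Q)$ shares no curve with $P$ and $\dP(P,\varphi(Q))\leq cg\log g$, where $c$ is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), treat the curves one at a time. Given a curve $\beta$ of the current decomposition, let $\beta'$ be obtained from it by an elementary move. An even power of the Dehn twist about $\beta'$ acts trivially modulo $2$ and fixes the other curves. It takes $\beta$ to a curve one move from $\beta'$, and hence within two moves of $\beta$. Different powers give different curves, so we can avoid the finite set.

For (2), call a curve \emph{odd} if $\alpha$ is nonzero on it, and \emph{even} otherwise. Each pair of pants has either zero or two odd boundary components. We claim that an odd curve $\beta$ of the decomposition can be replaced by an even curve in one move.

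Suppose the same pair of pants lies on both sides of $\beta$. In the resulting one-holed torus, take a curve $\beta'$ meeting $\beta$ once. One of $\beta'$ and its Dehn twist about $\beta$ is even. Otherwise $\beta$ lies in a four-holed sphere, with exactly one odd boundary component on each side of $\beta$. Some elementary move produces a curve that separates these two boundary components from the other two, and this curve is even. The claim follows. After at most $\xi$ moves all curves are even, and we finish by applying (1).

For (3), a pants decomposition is determined up to homeomorphism by its dual trivalent graph, and each Whitehead move on this graph is realized by an elementary move. Rafi and Tao \cite{RafiTao} prove that any two connected trivalent graphs of rank $g$ are related by $O(\log g)$ rounds of Whitehead moves on pairwise disjoint edges. Each round has at most $3g-3$ moves. Again we finish by applying (1).
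\end{proof}

The next two lemmas provide the outermost and innermost pieces of $X$.

\begin{lemma}\label{Lem:Handlebodies}
There is a constant $c$, depending only on $Y$, such that for every $g\geq c$ there is a genus $g$ Heegaard splitting $Y=H_1\cup H_2$, and a pants decomposition $Q$ of the Heegaard surface, for which each $H_j-Q$ is hyperbolic with totally geodesic boundary and volume at most $cg$.
\end{lemma}

\begin{proof}
Fix an open book decomposition of $Y$ \cite{Etnyre}, with page $F_0$ and monodromy $h_0$. After stabilizing, we may fix a nonempty pants decomposition $P_0$ of $F_0$. Add a collar to one boundary component, remove some disks from this collar, and compose $h_0$ with one Dehn twist about each new boundary component. This is a boundary sum with Hopf bands, so it gives another open book $(F,h)$ for $Y$. For any large $g$ we can arrange that $\chi(F)=1-g$.

Extend $P_0$ to a pants decomposition $P$ of $F$ that includes the curve separating $F_0$ from the collar. Twists about boundary components fix every curve, so $\dP(P,h^{-1}P)\leq\dP(P_0,h_0^{-1}P_0)$, which is a constant. By Lemma~\ref{Lem:Moves}(1), there is a pants decomposition $P'$ that shares no curve with $P$ or with $h(P)$, and has $\dP(P,P')=O(g)$.

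Let $H_1$ be the union of the pages with parameter in $[0,\frac12]$, and $H_2$ the union of those with parameter in $[\frac12,1]$, where $(x,1)$ is identified with $(h(x),0)$. These are handlebodies of genus $g$. Let $Q$ consist of the binding, the curves $P'$ on page $0$, and the curves $P$ on page $\frac12$. Then $H_1-Q\cong M(P',P)$ and $H_2-Q\cong M(P,h^{-1}P')$. Lemma~\ref{Lem:Volume} bounds both volumes.
\end{proof}

\begin{lemma}\label{Lem:Middle}
Let $Q$ be a pants decomposition of a closed surface $\Sigma$ of genus $g$. There is a simple closed curve $\kappa$ such that
\[
W=(\Sigma\times[0,1])-(Q\times\{0\}\cup\kappa\times\{1\})
\]
is hyperbolic with totally geodesic boundary and volume at most $cg$, where $c$ is universal.
\end{lemma}

\begin{proof}
In each pair of pants, draw three disjoint arcs, one joining each two boundary components. Match up their endpoints to obtain a multicurve crossing each curve of $Q$ twice. If the two crossings with some curve of $Q$ belong to different components, insert a half twist there, which merges those components. When no such curve remains, all the arcs belong to one simple closed curve $\kappa$, because $\Sigma$ is connected.

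The complement of $Q\cup\kappa$ consists of $4g-4$ hexagons. There are no bigons, so $\kappa$ meets every curve of $Q$ essentially. Hence every essential curve meets $Q$ or $\kappa$ essentially. Since incompressible annuli in $\Sigma\times[0,1]$ are vertical or boundary parallel, the pared manifold defining $W$ is acylindrical, and Thurston's theorem \cite{Morgan} provides the metric.

The double of $W$ is the complement of a link in $\Sigma\times\SSS^1$. The hexagons give a triangulation of $\Sigma\times\SSS^1$ with $O(g)$ tetrahedra that contains this link in its 1-skeleton. After two barycentric subdivisions, we obtain a triangulation of the link exterior with $O(g)$ tetrahedra. Straightening bounds the volume by a constant times this number \cite[Chapter~6]{Thurston}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Embed}]
Write $d=2^m$. The quotient of $\pi_1(\Sigma_0)$ by $G$ is a 2-group, so the cover $\Sigma$ corresponding to $G$ sits at the top of a tower of double covers
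\[
\Sigma=\Sigma_m\to\Sigma_{m-1}\to\dots\to\Sigma_0 .
\]
Let $g_j$ be the genus of $\Sigma_j$, so that $g_j-1=2^j(g_0-1)$. We construct blocks $B_j$ on $\Sigma_j$, each containing the corresponding cover of $M(P,P')$ isometrically. Let $w_j$ be the volume of the rest of $B_j$. We start with $B_0=M(P,P')$ and $w_0=0$.

Suppose $B_j$ is a block from $P_j^-$ to $P_j^+$, and let $\alpha\in H^1(\Sigma_j;\ZZ/2)$ define the next cover. Apply Lemma~\ref{Lem:Moves}(2) to $P_j^\pm$ and $\alpha$, obtaining $Q_j^\pm$. Form the block
\[
M(Q_j^-,P_j^-)\cup B_j\cup M(P_j^+,Q_j^+),
\]
and let $B_{j+1}$ be its preimage in $\Sigma_{j+1}\times[0,1]$, with the lifted metric. Level links lift to level links. The class $\alpha$ vanishes on every pair of pants of $Q_j^\pm$, so each of these lifts to two pairs of pants. Thus $B_{j+1}$ is again a block. By Lemma~\ref{Lem:Volume},
\[
w_{j+1}\leq2\bigl(w_j+36v_8(g_j-1)\bigr),
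\qquad\text{and so}\qquad
w_m\leq36v_8(g_0-1)\,md .
\]

Put $g=g_m=O(d)$. If $d$ is large, Lemma~\ref{Lem:Handlebodies} gives a splitting $Y=H_1\cup H_2$ of genus $g$ and a pants decomposition $Q$. By Lemma~\ref{Lem:Moves}(3), we can identify the Heegaard surface with $\Sigma$ so that $Q$ shares no curve with $P_m^-$ and $\dP(Q,P_m^-)=O(g\log g)$. Let $W$ and $\kappa$ be given by Lemma~\ref{Lem:Middle} applied to $P_m^+$.

Thicken the Heegaard surface. Place the stack
\[
M(Q,P_m^-)\cup B_m\cup W
\]
in $\Sigma\times[-1,0]$, and its mirror image in $\Sigma\times[0,1]$. The removed curves form a symmetric link $L$ with middle component $\kappa$. Its complement $X$ is the union of $H_1-Q$, the two stacks, and $H_2-Q$. The two copies of $W$ are glued by reflection, and the remaining gluings are along 3-punctured spheres. Hence the metrics of the pieces combine to give the complete hyperbolic metric on $X$. Outside the two copies of the cover of $M(P,P')$, the volume is $2w_m+O(g\log g)=O(d\log d)$.
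\end{proof}

\section{Long products}\label{Sec:Products}

Fix a fibered lattice $\Gamma=\Pi\rtimes\langle t\rangle$, with monodromy $f$, and a pants decomposition $P$ of $\Sigma_0$. No curve is periodic under $f$, so
\[
Z_n=M(P,f^n(P))
\]
is defined for all large $n$. We identify $\pi_1(Z_n)$ with $\Pi$. All constants in this section depend only on $\Gamma$ and $P$.

\begin{proposition}\label{Prop:Product}
There is a constant $c$ such that, for all $R\geq1$ and $n\geq cR$, there is a compact set $A\subset Z_n$ with the following properties.
\begin{enumerate}
\item $n/c\leq\vol(Z_n)\leq cn$ and $\vol(Z_n-A)\leq cR$.
\item Every point of $A$ is at distance more than $R$ from $\partial Z_n$.
\item Let $G<\Pi$ be normal in $\Gamma$. If $x\in A$ and $r\leq2R$, then at most $N_G(r+c)$ nontrivial elements of $G$ are represented by loops at $x$ of length at most $r$.
\end{enumerate}
\end{proposition}

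Let $\rho_n\colon\Pi\to\PSL(2,\CC)$ be the holonomy of $Z_n$. Then $Z_n$ is the convex core of $\HH^3/\rho_n(\Pi)$, and its universal cover is a convex set $\widetilde Z_n\subset\HH^3$ bounded by planes. If $\gamma\in\Pi$ and $0\leq j\leq n$, we say that $\gamma t^j$ has \emph{level} $j$ and \emph{depth} $\min\{j,n-j\}$. Fix a finite symmetric generating set $\calS$ of $\Pi$ that does not contain $1$. We measure the distance between isometries by viewing them as matrices in $\operatorname{SO}(3,1)$.

We begin by extending $\rho_n$ to a map that is nearly a homomorphism at large depth. The approach to exponential convergence through a hyperbolic fixed point is McMullen's \cite{McMullen}.

\begin{lemma}\label{Lem:Psi}
There are constants $c_0$ and $0<\lambda<1$, and for each large $n$ there are isometries $h_0,\dots,h_n$, such that the map $\Psi(\gamma t^j)=\rho_n(\gamma)h_j$ has these properties.
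\begin{enumerate}
\item If $w$ has depth $k\geq c_0$ and $u\in\calS\cup\{t,t^{-1}\}$, then $\Psi(w)^{-1}\Psi(wu)$ is within $c_0\lambda^k$ of $u$.
\item For every $r$ there is $k(r)$, independent of $n$, such that if $w$ has depth at least $k(r)$, and $\gamma\in\Pi$ satisfies $|\Psi(w)^{-1}\Psi(w\gamma)|\leq r$, then $|\gamma|\leq r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_j$ be the conjugacy class of the representation $\gamma\mapsto\rho_n(t^j\gamma t^{-j})$. It is the holonomy of $M(f^{-j}(P),f^{n-j}(P))$, and $\chi_{j+1}=f^*\chi_j$ for the action of $f$ on the character variety. The class $\chi$ of the inclusion $\Pi\to\PSL(2,\CC)$ is a smooth point of this variety, fixed by $f^*$. We use two known theorems.

The first is \cite[Proposition~3.4]{BD}. With $\Sigma_0$ suitably oriented, it says that $\chi_j$ converges strongly to $\chi$ as $\min\{j,n-j\}\to\infty$. That is, the representations converge to the inclusion after conjugation, and their images then converge geometrically to $\Pi$.

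The second is Kapovich's theorem \cite{Kapovich} that $\chi$ is a hyperbolic fixed point: the derivative of $f^*$ at $\chi$ has no eigenvalue of modulus one. It is stated for $\SL(2,\CC)$. The two character varieties agree near $\chi$, since $\Gamma$ lifts to $\SL(2,\CC)$ and $\Pi$ is Zariski dense.

Choose coordinates $v=(v^s,v^u)$ at $\chi$ along the stable and unstable subspaces, with an adapted norm $\max\{\|v^s\|,\|v^u\|\}$. There are $\lambda<1$ and a neighborhood of $\chi$ in which the following holds. If $\|v^u\|\geq\|v^s\|$, then $f^*$ preserves this inequality and multiplies the norm by at least $1/\lambda$. If $\|v^s\|\geq\|v^u\|$, then the inverse of $f^*$ does the same. All $\chi_j$ beyond some fixed depth lie in this neighborhood. Following the orbit forwards or backwards, we see that $\chi_j$ is within $O(\lambda^k)$ of $\chi$ when $j$ has depth $k$.

Near the inclusion, the space of representations is a principal $\PSL(2,\CC)$-bundle over the character variety. Fix a smooth local section through the inclusion. At large depth, choose $h_j$ so that
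\[
\sigma_j(\gamma)=h_j^{-1}\rho_n(t^j\gamma t^{-j})h_j
\]
lies on this section. Choose the other $h_j$ arbitrarily. For $w$ of level $j$ and $\gamma\in\Pi$, we have
\[
\Psi(w)^{-1}\Psi(w\gamma)=\sigma_j(\gamma)\qquad\text{and}\qquad\Psi(w)^{-1}\Psi(wt^{\pm1})=h_j^{-1}h_{j\pm1}.
\]
The first identity gives (1) for $u\in\calS$. The representations $\sigma_{j+1}$ and $\gamma\mapsto t^{-1}\sigma_j(t\gamma t^{-1})t$ are both within $O(\lambda^k)$ of the inclusion, and they are conjugate by $t^{-1}h_j^{-1}h_{j+1}$. By local triviality of the bundle, this element is within $O(\lambda^k)$ of the identity. This gives (1) for $u=t^{\pm1}$.

If (2) fails, there are representations $\tau_i$ among the $\sigma_j$, of depth tending to infinity, and elements $\gamma_i\in\Pi$ with $|\tau_i(\gamma_i)|\leq r$ and $|\gamma_i|>r+1$. By geometric convergence, a subsequence of $\tau_i(\gamma_i)$ converges to some $\gamma\in\Pi$ with $|\gamma|\leq r$. Then $\tau_i(\gamma^{-1}\gamma_i)\to1$. Since the geometric limit is discrete, these elements are eventually trivial. Thus $\gamma_i=\gamma$, a contradiction.
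\end{proof}

We keep the notation $\sigma_j$, and note that $\Psi(\gamma w)=\rho_n(\gamma)\Psi(w)$ for $\gamma\in\Pi$.

\begin{lemma}\label{Lem:Track}
There is a constant $a$ such that, if $u\in\Gamma$ and $w$ has depth $k\geq a(|u|+1)$, then $wu$ has depth at least $k/2$ and
\[
\dist\bigl(\Psi(wu)o,\Psi(w)uo\bigr)\leq1 .
\]
\end{lemma}

\begin{proof}
Since $\Gamma$ is cocompact, $u$ is a word in $\calS\cup\{t,t^{-1}\}$ of length $m\leq c_1(|u|+1)$. If $a$ is large, multiplying $w$ by any initial segment of this word leaves its depth at least $k/2\geq c_0$. By Lemma~\ref{Lem:Psi}(1), $\Psi(w)^{-1}\Psi(wu)$ is then a product of $m$ matrices, each within $c_0\lambda^{k/2}$ of the corresponding letter of $u$. Therefore $u^{-1}\Psi(w)^{-1}\Psi(wu)$ is within $c_2^m\lambda^{k/2}$ of the identity. As $m\leq c_1k/a$, this is as small as we wish once $a$ is large.
\end{proof}

Triangulate $\HH^3/\Gamma$ so that a fiber $\Sigma_0$ and the curves $P\subset\Sigma_0$ are subcomplexes. Lift the triangulation to the cyclic cover $\Sigma_0\times\RR$, where $t$ raises heights by one, and then to $\HH^3$. Assign to each vertex $v$ an element $w(v)\in\Gamma$, equivariantly, so that the exponent of $t$ in $w(v)$ is the integer part of the height of $v$. Now fix $D$ so large that:
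\begin{itemize}
\item every point of $\HH^3$ is within $D-1$ of the orbit $\Gamma o$;
\item $|w(v)^{-1}w(v')|\leq D-1$ whenever $v$ and $v'$ lie in a common simplex;
\item the axis of some $s_0\in\calS$ passes within $D-1$ of $o$.
\end{itemize}
Let $\mathbf B_w$ be the closed ball of radius $D$ about $\Psi(w)o$. Given $y\in\HH^3$, choose $u\in\Gamma$ with $uo$ within $D-1$ of $\Psi(w)^{-1}y$. Lemma~\ref{Lem:Track} then shows the following.
\begin{equation}\label{Eq:Cover}
\parbox{0.82\textwidth}{If $\dist(y,\Psi(w)o)\leq r$ and $w$ has depth $k\geq a(r+D)$, then $y\in\mathbf B_{wu}$ for some $u$ with $|u|\leq r+D$, and $wu$ has depth at least $k/2$.}
\end{equation}

\begin{lemma}\label{Lem:Balls}
There are $J\geq1$ and a finite set $E\subset\Gamma$, independent of $n$, such that the following hold whenever $w$ and $w'$ have depth at least $J$.
\begin{enumerate}
\item The ball $\mathbf B_w$ lies in the interior of $\widetilde Z_n$.
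\item If $\mathbf B_w$ meets $\mathbf B_{w'}$, then $w^{-1}w'\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the level of $w$. For large $J$, the axis of $\sigma_j(s_0)$ passes within $D$ of $o$. So $\mathbf B_w$ meets an axis of $\rho_n(\Pi)$, and hence meets $\widetilde Z_n$. Suppose it also meets $\partial\widetilde Z_n$. Every point of a 3-punctured sphere lies on a loop of universally bounded length around a puncture. Thus some $\sigma_j(\gamma)$ is parabolic, with $|\sigma_j(\gamma)|$ bounded by a constant. By Lemma~\ref{Lem:Psi}(2), $\gamma$ lies in a fixed finite set. For large $J$, Lemma~\ref{Lem:Psi}(1) then makes $\sigma_j(\gamma)$ so close to the loxodromic element $\gamma$ that it cannot be parabolic. This proves (1).

For (2), put $e=w^{-1}w'$ and let $s\in\calS$. The isometry $\rho_n(w'sw'^{-1})$ takes $\Psi(w')o$ to $\Psi(w's)o$, so for large $J$ it moves this point at most $|s|+1$. It therefore moves $\Psi(w)o$ at most $|s|+1+4D$. The image of $\Psi(w)o$ is $\Psi(w\,ese^{-1})o$, so Lemma~\ref{Lem:Psi}(2) gives
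\[
|ese^{-1}|\leq|s|+2+4D .
\]
There are thus finitely many possibilities for the tuple $(ese^{-1})_{s\in\calS}$. This tuple determines $e$, since $\Pi$ has trivial centralizer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Product}]
Let $k_0=2J+a(2R+3D)$, which is $O(R)$, and assume that $n$ is large and at least $4k_0$. Let $A$ be the image in $Z_n$ of the balls $\mathbf B_w$ with $w$ of depth at least $k_0$. Balls of the same level have the same image, so $A$ is compact.

Take $\tilde x\in\mathbf B_w$, with $w$ of depth at least $k_0$. By \eqref{Eq:Cover}, any point within $R$ of $\tilde x$ lies in a ball of depth at least $J$, and so in the interior of $\widetilde Z_n$. This proves (2).

Next, suppose that $\gamma\in G$ and that $\rho_n(\gamma)$ moves $\tilde x$ at most $r\leq2R$. Then $\Psi(\gamma w)o$ is within $r+2D$ of $\Psi(w)o$. By \eqref{Eq:Cover}, it lies in a ball $\mathbf B_{wu}$ of depth at least $J$, with $|u|\leq r+3D$. This ball meets $\mathbf B_{\gamma w}$, so $u^{-1}w^{-1}\gamma w\in E$ by Lemma~\ref{Lem:Balls}. Hence
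\[
|w^{-1}\gamma w|\leq r+3D+\max_{e\in E}|e| .
\]
Conjugation by $w$ permutes the nontrivial elements of $G$, and (3) follows.

It remains to prove (1). The balls of depth at least $J$ lie in $\widetilde Z_n$, and cover each point at most $\#E$ times. They form at least $n-2J$ orbits under $\Pi$, which acts freely on their indices. Integrating over a fundamental domain gives $\vol(Z_n)\geq n/c$.

For the upper bounds we straighten simplices, as in \cite{Brock}. The triangulated slab $\Sigma_0\times[0,n]$ contains $P\times\{0\}$ and $f^n(P)\times\{n\}$ as subcomplexes. Map the vertices of its universal cover, equivariantly with respect to $\rho_n$, as follows. A vertex on a lift of one of these curves goes to the corresponding parabolic fixed point. Any other boundary vertex lies in a lift of a pair of pants, and goes to a point of the corresponding boundary plane of $\widetilde Z_n$. Every remaining vertex $v$ goes to $\Psi(w(v))o$.

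Take the geodesic simplices spanned by these points, and project them to $\HH^3/\rho_n(\Pi)$. We obtain $O(n)$ simplices, each of uniformly bounded volume. Their total boundary lies in $\partial Z_n$, and covers each 3-punctured sphere with degree one. So the parity of the number of simplices covering a generic point changes exactly when the point crosses $\partial Z_n$. Each complementary component of $Z_n$ has infinite volume, so the parity is even there, and odd in $Z_n$. The simplices therefore cover $Z_n$, and $\vol(Z_n)\leq cn$.

If a simplex has a vertex $v$ with $w(v)$ of depth at least $k_0$, then Lemma~\ref{Lem:Track} and the choice of $D$ place the images of all its vertices in $\mathbf B_{w(v)}$. By convexity, the straightened simplex projects into $A$. Only $O(k_0)=O(R)$ simplices have no such vertex, so $\vol(Z_n-A)\leq cR$.
\end{proof}

\section{Geometric knots}\label{Sec:Knots}

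Combining the last three sections, we can turn covers of a fibered manifold into knots.

\begin{proposition}\label{Prop:Transfer}
Fix $Y$ and a fibered lattice $\Gamma=\Pi\rtimes\langle t\rangle$. There is a constant $c$ with the following property. Let $G<\Pi$ be normal in $\Gamma$, and suppose that $d=[\Pi:G]$ is a power of two with $d\geq c$. Let $R\geq\log d$, and let $n\geq cR$ be an integer. Then there is a hyperbolic knot complement $M=Y-K$ and a set $A\subset M$ such that
\[
nd/c\leq\vol(M)\leq cnd,\qquad \vol(M-A)\leq cRd,
\]
and $\nu_M(x,r)\leq N_G(r+c)$ for all $x\in A$ and $r\leq2R$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{Prop:Product} with $R+1$ in place of $R$, obtaining a compact set in $Z_n$. Proposition~\ref{Prop:Embed} gives a symmetric link whose complement $X$ contains two copies of the degree $d$ cover of $Z_n$ corresponding to $G$. Let $A'\subset X$ be the preimage of the compact set in these two copies. Since $\log d\leq R\leq n$, the volume of $X$ is within a constant factor of $nd$, and $\vol(X-A')=O(Rd)$.

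A loop of length at most $2R+2$ at a point $x\in A'$ stays within $R+1$ of $x$. It therefore stays in the cover of $Z_n$, and projects to a loop of the same length in $Z_n$ representing an element of $G$. Loops that are not homotopic in $X$ represent different elements. So Proposition~\ref{Prop:Product}(3) gives $\nu_X(x,r)\leq N_G(r+c)$ for $r\leq2R+2$. Now apply Lemma~\ref{Lem:Fill} to $A'$, and increase $c$.
\end{proof}

From now on, $\Gamma$, $G_q$, and $d_q$ are as in Proposition~\ref{Prop:Covers}, and $c$ is the constant of Proposition~\ref{Prop:Transfer}.

\begin{proof}[Proof of Theorem~\ref{Thm:Thin}]
Given $R\geq1$, let $q\geq4$ be the least power of two such that $d_q\geq c$ and $4\log q-2>2R+c$. Then $q=O(e^{R/2})$, and so $d=d_q=O(e^{3R})$. Put $R'=\max\{R,\log d\}$, which is $O(R)$.

Let $V\geq CRe^{3R}$ and $n=\lceil cV/d\rceil$. If $C$ is large, then $n\geq cR'$, so we may apply Proposition~\ref{Prop:Transfer} to $G_q$, $R'$, and $n$. The resulting knot complement satisfies
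\[
V\leq\vol(M)\leq c(cV+d)\leq CV .
\]
For $x\in A$ we have $\nu_M(x,2R)\leq N_{G_q}(2R+c)=0$. Thus $A\subset M^{\geq R}$, and
\[
\vol(M^{<R})\leq cR'd\leq CRe^{3R}. \qedhere
\]
\end{proof}

For the second theorem we use the count of loops in Proposition~\ref{Prop:Covers}(3). Counts of this kind appear in \cite{GK} under the name of the weak injective radius property.

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
For each large power of two $q$, apply Proposition~\ref{Prop:Transfer} to $G_q$, with $R=6\log q$ and $n=\lceil(\log q)^2\rceil$. Write $V=\vol(M)$. Then $\vol(M-A)/V\leq c^2R/n\to0$, and
\begin{equation}\label{Eq:LogV}
\log V\leq6\log q+2\log\log q+O(1).
\end{equation}
By Proposition~\ref{Prop:Covers}(2), every $x\in A$ has
\[
\inj_x(M)\geq2\log q-O(1).
\]
The embedded ball about such a point shows that $V\geq q$ for large $q$. With \eqref{Eq:LogV}, this gives
\[
\tfrac13\log V-\log\log V\leq2\log q-\tfrac13\log\log q+O(1),
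\]
and (1) follows for large $q$.

For (2), we may assume that $\epsilon<\frac12$. Suppose that a proportion $\theta$ of the unit vectors at $x$ have cut distance at least $\rho$. The exponential map is injective on the open cone of radius $\rho$ over these vectors, so
\[
\theta\,\pi(\sinh2\rho-2\rho)\leq V .
\]
Taking $\rho=(\frac12+\epsilon)\log V$ gives $\theta=O(V^{-2\epsilon})$. This holds in any hyperbolic 3-manifold of volume $V$.

Now take $\rho=(\frac12-\epsilon)\log V$. By \eqref{Eq:LogV}, $\rho\leq(3-5\epsilon)\log q$ for large $q$. Lift $x\in A$ to $\tilde x\in\HH^3$. If a vector at $x$ has cut distance less than $\rho$, then its ray crosses the plane bisecting $\tilde x$ and another lift of $x$, at some distance $\ell<2\rho$ from $\tilde x$. This plane is at distance $\ell/2$ from $\tilde x$, so the proportion of rays crossing it is
\[
\tfrac12\bigl(1-\tanh(\ell/2)\bigr)=(1+e^\ell)^{-1}\leq e^{-\ell}.
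\]
Sum over the lifts, and use Proposition~\ref{Prop:Covers}(3) with $\eta=\epsilon$. The proportion of vectors with cut distance less than $\rho$ is at most
\[
\sum_{k=1}^{\lceil2\rho\rceil}e^{1-k}\,\nu_M(x,k)
\leq\sum_{k=1}^{\lceil2\rho\rceil}e^{1-k}N_{G_q}(k+c)
=O_\epsilon\bigl(q^{-6}e^{2(1+\epsilon)\rho}\bigr)
=O_\epsilon(q^{-4\epsilon}).
\]
This tends to zero uniformly for $x\in A$, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Seven} M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault, and I.~Samet, \emph{On the growth of $L^2$-invariants for sequences of lattices in Lie groups}, Ann. of Math. (2) \textbf{185} (2017), 711--790.

\bibitem{AdamsReid} C.~C. Adams and A.~W. Reid, \emph{Systoles of hyperbolic 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000), 103--110.

\bibitem{AgolSmall} I.~Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64; arXiv:math/0205091.

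\bibitem{AgolVHC} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem{Brock} J.~F. Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003), 495--535.

\bibitem{BD} J.~F. Brock and N.~M. Dunfield, \emph{Injectivity radii of hyperbolic integer homology 3-spheres}, Geom. Topol. \textbf{19} (2015), 497--523.

\bibitem{BuserSarnak} P.~Buser and P.~Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem{Etnyre} J.~B. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. \textbf{5}, Amer. Math. Soc., 2006, 103--141.

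\bibitem{GK} K.~Golubev and A.~Kamber, \emph{On Sarnak's density conjecture and its applications}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{Kapovich} M.~Kapovich, \emph{On the dynamics of pseudo-Anosov homeomorphisms on representation varieties of surface groups}, Ann. Acad. Sci. Fenn. Math. \textbf{23} (1998), 83--100.

\bibitem{KSV} M.~G. Katz, M.~Schaps, and U.~Vishne, \emph{Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups}, J. Differential Geom. \textbf{76} (2007), 399--422.

\bibitem{KP} A.~E. Kent and J.~S. Purcell, \emph{Spacious knots}, Math. Res. Lett. \textbf{25} (2018), 581--595; arXiv:1610.07731.

\bibitem{MR} C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Grad. Texts in Math. 219, Springer, 2003.

\bibitem{McMullen} C.~T. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Stud. 142, Princeton Univ. Press, 1996.

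\bibitem{Morgan} J.~W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, The Smith conjecture, Academic Press, 1984, 37--125.

\bibitem{PurcellSouto} J.~S. Purcell and J.~Souto, \emph{Geometric limits of knot complements}, J. Topol. \textbf{3} (2010), 759--785.

\bibitem{RafiTao} K.~Rafi and J.~Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. \textbf{162} (2013), 1833--1876.

\bibitem{SarnakXue} P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1978--80.

\end{thebibliography}

\end{document}
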